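\documentclass[11pt]{article}

\usepackage[letterpaper, margin=1.00in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{cite}
\usepackage{xcolor}
\usepackage{mdframed}
\usepackage[capitalize]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newtheorem*{theoremRinner}{Theorem~\ref{\repthmref}}
\newenvironment{theoremR}[1]
  {\def\repthmref{#1}\theoremRinner (restated) }{\endtheoremRinner}

\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent {\bf #1}}
\newcommand{\floor}[1]{\lfloor #1 \rfloor}
\newcommand{\ceil}[1]{\lceil #1 \rceil}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\Ent}{\mathrm{H}}

\begin{document}

\title{Broadcast Time in Radio Networks:\\ Near-Optimal Routing for Every Number of Messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
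\maketitle

\begin{abstract}
We study how many rounds it takes to deliver $k$ messages to all nodes of an $n$-node radio network of diameter $D$ by \emph{routing}, that is, by storing and forwarding them. With \emph{network coding}, the worst-case time is $\Theta(D+k\log n+\log^2 n)$. Alon, Ghaffari, Haeupler and Khabbazian showed that routing matches the rate of $\Theta(\log n)$ rounds per message as $k$ tends to infinity, using a schedule with factorially many messages. They asked what happens for fewer messages, where the best known cost was $O(\log^2 n)$ rounds per message, and in particular for \emph{gossiping}, where $k=n$.

We determine the worst-case routing time for every $k$, up to a factor of $O(\log\log k)$. It lies between
\[
\Omega\Big(D+k\log n+\frac{k\log^2 n}{\log k}\Big)
\quad\text{and}\quad
O\Big(D+k\log n+\frac{k\log^2 n}{\log k}\cdot\log\log k\Big).
\]
Thus coding is necessary for optimal broadcast whenever $k$ is unbounded and $n^{o(1)}$, although the suspected $\Omega(k\log^2 n)$ lower bound for polylogarithmic $k$ is false. For gossiping by routing we improve the long-standing $O(n\log^2 n)$ bound to $O(n\log n\log\log n)$, even when the topology is unknown. The lower bound for this problem is $\Omega(n\log n)$. Our lower bound argument also gives a short new proof of the classical $\Omega(\log^2 n)$ bound for a single message.
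\end{abstract}

\section{Introduction}

Disseminating many messages is a basic task of a multi-hop wireless network. Its two standard forms are \emph{$k$-message broadcast}, in which one source holds all the messages, and \emph{gossiping}, in which each node holds one. Both are usually studied in the \emph{radio network} model~\cite{CK}. Here a transmission reaches all neighbors of the transmitter, but a node hears it only if no other neighbor transmits in the same round.

There are two ways to use such a network. A \emph{routing} algorithm forwards messages unchanged. A \emph{network coding} algorithm~\cite{ACLY} may send any function of what it has received. Since the work of Bar-Yehuda, Israeli and Itai~\cite{BII}, routing has been known to cost $O(\log^2 n)$ rounds per message in an $n$-node network. Coding lowers this to $O(\log n)$~\cite{KK,GHK}, which is optimal. It is natural to ask whether the saved logarithm really requires coding.

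Alon, Ghaffari, Haeupler and Khabbazian~\cite{AGHK} proved that in the limit it does not: every network has routing throughput $\Omega(1/\log n)$. Their schedule, however, uses one message for every permutation of the transmitting nodes, so it says nothing about polynomially many messages. They closed with the questions that this leaves. Can the same throughput be reached with fewer messages? Does routing need $\Omega(k\log^2 n)$ rounds when $k$ is polylogarithmic, as they suspected? How does the advantage of coding depend on $k$? What is the best routing algorithm for gossiping? On the last question, the bounds had stood at $\Omega(n\log n)$ and $O(n\log^2 n)$ since the work of G\k{a}sieniec and Potapov~\cite{GP} in 2002.

We answer these questions up to a factor of $O(\log\log k)$. For $k\le n$, the cost of routing is about $\log^2 n/\log k$ rounds per message. Each bit of the \emph{name} of a message therefore buys a fixed share of the logarithm that coding saves. For polylogarithmically many messages, coding wins by a factor of $\Omega(\log n/\log\log n)$. For polynomially many, routing comes within a factor of $O(\log\log n)$ of the best possible coding bound. In particular, gossiping can be done by routing in $O(n\log n\log\log n)$ rounds. We do not close the remaining factor of $\log\log k$.

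\subsection{Related Work}

We discuss radio broadcast, then coding gaps, and then the earlier ideas that our proofs use.

\paragraph{Broadcast and Gossiping in Radio Networks:} With known topology, one message can be broadcast in $O(D+\log^2 n)$ rounds, where $D$ is the diameter~\cite{GPX,KP}. Alon, Bar-Noy, Linial and Peleg~\cite{ABLP} proved that $\Omega(\log^2 n)$ rounds are needed on some networks of radius two. For $k$ messages, Ghaffari, Haeupler and Khabbazian~\cite{GHK} gave a coding algorithm that takes $O(D+k\log n+\log^2 n)$ rounds with known topology. This is optimal by~\cite{ABLP} and the $\Omega(k\log n)$ bound of~\cite{AGHK}. With unknown topology, Ghaffari and Haeupler~\cite{GH} used coding to gossip in $O(n\log n)$ rounds. For routing with $k$ polynomial in $n$, we know of no earlier bound below $O(\log^2 n)$ rounds per message, and no lower bound above those that also hold for coding. An $O(n\log n)$ routing algorithm for gossiping was proposed in~\cite{MX}, but is reported in~\cite{AGHK,GH} to be incorrect.

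\paragraph{Network Coding Advantage:} The paper~\cite{AGHK} exhibits radio networks whose coding and routing throughputs differ by a factor of $\Omega(\log\log n)$. Censor-Hillel, Haeupler, Hershkowitz and Zuzic~\cite{CHHZ} showed that random faults at the receivers separate the worst-case throughputs by a factor of $\Theta(\log n)$. These results concern the limit $k\to\infty$. Coding gaps for the time to deliver a fixed set of messages have been studied in wired networks, for multiple unicasts~\cite{HWZ} and recently for broadcast~\cite{EGP}.

\paragraph{Ideas Used in This Paper:} Our schedule keeps the principle of~\cite{AGHK} that each message ranks the senders, and that a receiver gets the message from its highest-ranked neighbor. To produce the rankings we use a grid and nearly orthogonal translation vectors. This device comes from the construction of Ruzsa--Szemer\'edi graphs by Fischer et al.~\cite{FLN}. We combine it with random shifts of exponential type, in the spirit of Miller, Peng and Xu~\cite{MPX}. To pass from one hop to many, we use the gathering spanning trees of~\cite{GPX}, the virtual distances and backwards analysis of~\cite{GHK}, and the layerings of~\cite{GH}. Finally, when $k$ is fixed and the receivers are all pairs of senders, the one-hop problem is a capacity problem for a family of graphs, of the kind solved by Gargano, K\"orner and Vaccaro~\cite{GKV}. Entropy governs the answer there, as it does in our lower bound, but we do not use their results.

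\section{Setup}\label{sec:setup}

\subsection{Model}

A radio network is a connected undirected graph $G$ with $n$ nodes and diameter $D$. Time is divided into synchronous rounds. In a round, a node transmits one packet or listens. A listening node receives a packet exactly when one of its neighbors transmits and all the others are silent. Logarithms are to base $2$, and $[t]=\{1,\dots,t\}$. \emph{With high probability} means with probability at least $1-1/n$. We do not optimize constants.

\subsection{Problem Statement}

\paragraph{Broadcast and Gossiping:} In \emph{$k$-message broadcast}, a source $s$ starts with $k$ messages. In \emph{gossiping}, each node starts with one message. In both problems every node must end up holding every message.

\paragraph{Routing:} In a routing algorithm, a packet carries at most one message, which the transmitter must already hold. A node acquires a message only by receiving a packet that carries it.

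\paragraph{Known and Unknown Topology:} With known topology, an algorithm is a schedule fixed in advance for the given graph. With unknown topology we use the setting of~\cite{GH}. The nodes know $n$ and $D$, have private randomness, and cannot detect collisions. A packet may carry a header of $O(\log n)$ bits. We assume that one node $s$ is designated; such a node can be elected in $O(n)$ rounds with high probability~\cite{GHLE}.

\subsection{Broadcast on Bipartite Networks}

A \emph{bipartite network} has a set $A$ of \emph{senders}, which hold all $k$ messages, and a set of \emph{receivers}. We identify a receiver with its nonempty set of neighbors $N\subseteq A$. A \emph{schedule} specifies for each round $r$ the set $T_r\subseteq A$ of transmitting senders, and disjoint subsets $T_r^1,\dots,T_r^k$ of $T_r$, where the senders in $T_r^m$ transmit message $m$. Receiver $N$ gets message $m$ in round $r$ if $N\cap T_r$ is a single sender and that sender lies in $T_r^m$.

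Adding a source adjacent to all senders gives a network of radius two. Every successful execution of a routing algorithm on it induces a schedule that delivers all messages to all receivers. Lower bounds for schedules therefore apply to all routing algorithms, including randomized ones that know the topology and detect collisions.

\section{Overview and Our Results}

We first explain what makes routing a bounded number of messages difficult, and then state our results.

\subsection{Background}

Consider a bipartite network. If each sender transmits with probability $2^{-j}$, a receiver of degree about $2^j$ gets a packet with constant probability. Trying all $j\le\log n$ is the Decay protocol~\cite{BGI}. Thus $O(k\log n)$ rounds give a receiver each message with constant probability. With coding this is essentially enough, because it does not matter which packets arrive. With routing it does matter, and repeating until no receiver misses any message costs another factor of $\log n$.

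Call a randomized schedule that spends $O(\log n)$ rounds per message a \emph{pass}. If a pass leaves a given receiver without a given message with probability at most $\delta$, then $O(\log n/\log(1/\delta))$ passes suffice. Decay has constant $\delta$. The schedule of~\cite{AGHK} has $\delta=0$, but needs $|A|!$ messages. So the central question is how small $\delta$ can be with $k$ messages.

\paragraph{Lower Bound:} We show, in effect, that $\delta$ cannot be below $k^{-O(1)}$. For a random receiver, record the set of rounds in which it gets a fixed message. If two receivers have the same record, then their union never gets the message, because each blocks the other in exactly the rounds that matter. For a typical message and degree, the record of one pass has entropy $O(\log k)$. Two independent receivers therefore have the same record with probability $k^{-O(1)}$.

\paragraph{Upper Bound:} We construct a pass with $\delta=k^{-\Omega(1/\log\log k)}$. Messages and rounds are both indexed by points of a $d$-dimensional grid of side about $d$. Each sender has a random sign vector, which defines its priority at every grid point. To send message $m$, a sender uses the grid point obtained by moving from $m$ along its own vector. This move raises its own priority by $1$, and raises that of a competitor by more than $1/2$ only with probability $e^{-\Omega(d)}$. A threshold then separates the best neighbor of a receiver from all the others.

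\subsection{Our Results}

Our first result is the lower bound.

\begin{theorem}\label{thm:lower}
For every sufficiently large $n$ there is an $n$-node network of radius two on which, for every $k\ge1$, every routing algorithm for $k$-message broadcast needs
\[
\Omega\Big(k\log n+\frac{k\log^2 n}{\log (2k)}\Big)
\]
rounds.
\end{theorem}

For $k=1$ this is the theorem of~\cite{ABLP}, and our proof does not rely on theirs. Attaching a path to the source adds the term $\Omega(D)$. The next result matches this bound on all networks, up to a factor of $O(\log\log k)$.

\begin{theorem}\label{thm:upper}
For every $n$-node network of diameter $D$, every source and every $k\ge4$, there is a routing schedule for $k$-message broadcast with
\[
O\Big(D+k\log n+\frac{k\log^2 n\,\log\log k}{\log k}\Big)
\]
rounds.
\end{theorem}

The table shows the resulting worst-case number of rounds per message, ignoring the additive $D$. Here $c\ge1$ and $\epsilon>0$ are constants. In each row, coding needs $\Theta(\log n)$ rounds per message.

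\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|l}
Number of messages & Routing, lower bound & Routing, upper bound\\ \hline
$k=\log^c n$ & $\Omega(\log^2 n/\log\log n)$ & $O(\log^2 n\,\log\log\log n/\log\log n)$\\
$k=n^{\epsilon}$ & $\Omega(\log n)$ & $O(\log n\log\log n)$\\
$k\ge n^{\log\log n}$ & $\Omega(\log n)$ & $O(\log n)$
\end{tabular}
\end{center}

In particular, the $\Omega(k\log^2 n)$ bound suspected in~\cite{AGHK} fails for every unbounded $k$, but for polylogarithmic $k$ it is correct up to a factor of $O(\log\log n)$. Dividing our two bounds by the optimal coding time $\Theta(k\log n+\log^2 n)$ for radius two~\cite{GHK,AGHK,ABLP} shows how the advantage of coding depends on $k$.

\begin{corollary}\label{cor:gap}
Let $4\le k\le n$ and $g=\min\{k,\log n\}/\log k$. On the network of \Cref{thm:lower}, routing $k$ messages is slower than coding by a factor of $\Omega(g)$. Over all $n$-node networks of radius two, the worst-case routing time is at most $O(g\log\log k)$ times the worst-case coding time.
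\end{corollary}

Finally, we obtain a nearly optimal routing algorithm for gossiping. The $\Omega(n\log n)$ lower bound of~\cite{GP} holds even with coding and known topology.

\begin{theorem}\label{thm:gossip}
Gossiping can be done by routing in $O(n\log n\log\log n)$ rounds in every $n$-node network. With known topology this is achieved by a deterministic schedule. With unknown topology it is achieved, with high probability, by a randomized distributed algorithm.
\end{theorem}

\section{The Lower Bound}\label{sec:lower}

In this section we prove \Cref{thm:lower}. Let $A$ be a set of $\eta$ senders. As in~\cite{AGHK}, we look at one message at a time and regard the others as noise.

A \emph{view} is a sequence of pairs $(T_r,M_r)$, for $r\in[R]$, with $M_r\subseteq T_r\subseteq A$. The view of message $m$ in a schedule has $M_r=T_r^m$. A view \emph{misses} a set $N\subseteq A$ if there is no round $r$ in which $N\cap T_r$ is a single sender lying in $M_r$. The \emph{record} of a sequence $X\in A^q$ is the vector $I(X)\in\{0,1\}^R$ in which $I_r(X)=1$ if exactly one position of $X$ holds a member of $T_r$, and this member lies in $M_r$. We write $\Ent$ for Shannon entropy.

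The first lemma says that a view whose record has low entropy misses many receivers.

\begin{lemma}\label{lem:twins}
Fix a view, and let $X$ and $X'$ be independent and uniform in $A^q$. Let $N$ be the set of all entries of $X$ and $X'$. Then the view misses $N$ with probability at least $2^{-\Ent(I(X))}-2q^2/\eta$.
\end{lemma}

\begin{proof}
Suppose that $I(X)=I(X')$ and that the $2q$ entries are distinct. We claim that $N$ is missed. Otherwise, in some round $r$, exactly one of the $2q$ entries lies in $T_r$, and it lies in $M_r$. Say that it is an entry of $X$. Then $I_r(X)=1$ and $I_r(X')=0$, a contradiction.

Let $p(z)=\Pr[I(X)=z]$. By Jensen's inequality,
\[
\Pr[I(X)=I(X')]=\mathbb{E}\big[p(I(X))\big]\ \ge\ 2^{\mathbb{E}[\log p(I(X))]}=2^{-\Ent(I(X))}.
\]
The probability that two entries coincide is at most $\binom{2q}{2}/\eta\le 2q^2/\eta$.
\end{proof}

The second lemma says that a round contributes only $O(\log 2k)$ bits of entropy in total, over all messages and all degree scales.

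\begin{lemma}\label{lem:entropy}
Fix a schedule with $k$ messages and $R$ rounds, and let $I^m$ denote the record in the view of message $m$. Let $X_j$ be uniform in $A^{2^j}$. Then for every $J$,
\[
\sum_{j=1}^{J}\sum_{m=1}^{k}\Ent\big(I^m(X_j)\big)\ \le\ 9R\log(4k).
\]
\end{lemma}

\begin{proof}
Entropy is subadditive, so it suffices to show that $\sum_{j}\sum_m\Ent(I_r^m(X_j))\le9\log(4k)$ for each round $r$. Let $\tau=|T_r|/\eta$, and assume $\tau>0$, as the claim is trivial otherwise.

Fix $j$ and put $q=2^j$ and $x=q\tau$. Let $\pi_m=\Pr[I_r^m(X_j)=1]$ and $p=\sum_m\pi_m$. These $k$ events are disjoint, and each implies that exactly one position of $X_j$ holds a member of $T_r$. Since $q\ge2$,
\[
p\ \le\ q\tau(1-\tau)^{q-1}\ \le\ xe^{-x/2}.
\]
A bit with mean $\pi$ has entropy at most $\pi\log(e/\pi)$, and this function is concave. Also, $p\log(e/p)\le2\sqrt p$ and $p\le\sqrt p$ on $[0,1]$. Hence
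\[
\sum_{m}\Ent\big(I_r^m(X_j)\big)\ \le\ p\log\frac{ek}{p}\ \le\ \sqrt p\,\log(4k)\ \le\ \min\Big\{\sqrt x,\ \frac{3}{2\sqrt x}\Big\}\log(4k),
\]
where the last step uses $xe^{-x/4}\le 4/e<3/2$. The value of $x$ doubles when $j$ increases by one. Summing separately over $x\le1$ and $x>1$, the minima add up to at most $(1+3/2)/(1-2^{-1/2})<9$.
\end{proof}

We now choose the network at random.

\begin{theoremR}{thm:lower}
For every sufficiently large $n$ there is an $n$-node network of radius two on which, for every $k\ge1$, every routing algorithm for $k$-message broadcast needs $\Omega(k\log n+k\log^2 n/\log(2k))$ rounds.
\end{theoremR}

\begin{proof}
Let $J$ be the largest integer such that $\eta=2^{4J}$ satisfies $\eta+\eta^5<n/2$. Then $J=\Theta(\log n)$ and $J\ge2$. A \emph{random receiver} is obtained by choosing $j\in[J]$ uniformly, and then taking the set of entries of a uniform sequence in $A^{2^{j+1}}$. Call a view \emph{weak} if it misses a random receiver with probability at least $1/\eta$.

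Take $\eta^5$ independent random receivers. A fixed weak view misses none of them with probability at most $(1-1/\eta)^{\eta^5}\le e^{-\eta^4}$. There are $3^{\eta^3}$ views with $\eta^2$ rounds, and $3^{\eta^3}e^{-\eta^4}<1$. So we can fix the receivers in such a way that every weak view with $\eta^2$ rounds misses one of them. By padding with silent rounds, the same holds for all shorter weak views.

Now let $k\le\eta$, and consider a schedule with
\[
R\ \le\ \frac{kJ^2}{9\log(4k)}
\]
rounds. Note that $R\le\eta^2$. By \Cref{lem:entropy}, there are $j\in[J]$ and $m\in[k]$ with $\Ent(I^m(X_j))\le J$. By \Cref{lem:twins} with $q=2^j\le2^J$, the view of $m$ misses a random receiver with probability at least
\[
\frac1J\big(2^{-J}-2^{1-2J}\big)\ \ge\ \frac{2^{-J-1}}{J}\ \ge\ \frac1\eta .
\]
This view is weak, so some receiver never gets $m$. Thus $\Omega(k\log^2 n/\log(2k))$ rounds are needed when $k\le\eta$, and in this range that is the claimed bound.

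For $k>\eta$ the claimed bound is $\Omega(k\log n)$. By~\cite{AGHK}, there is a bipartite network with fewer than $n/2$ nodes in which, in every round, at most an $O(1/\log n)$ fraction of the receivers get a packet. Each receiver needs $k$ packets, so this network requires $\Omega(k\log n)$ rounds. Take the disjoint union of the two bipartite networks, add a source adjacent to all senders, and attach leaves to the source until there are $n$ nodes.
\end{proof}

\section{Routing}\label{sec:routing}

In \Cref{subsec:pass} we construct the pass for bipartite networks. In \Cref{subsec:pipeline} we show how to pipeline passes through the layers of a general network. We then prove \Cref{thm:upper} in \Cref{subsec:broadcast} and \Cref{thm:gossip} in \Cref{subsec:gossip}.

\subsection{Lattice Passes}\label{subsec:pass}

A \emph{lattice pass} has two parameters: a dimension $d\ge32$ and an upper bound $\eta$ on the degrees of the receivers. It handles a \emph{batch} of $b=d^d$ messages, one in each \emph{slot} $m\in[d]^d$. Slots may be empty. Put $K=\ceil{8d+64\ln\eta}+1$.

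\medskip
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\textbf{Lattice Pass.}
\begin{enumerate}
\item Each sender $v$ independently chooses a uniform vector $a_v\in\{-1,1\}^d$ and, independently of it, an exponential variable $E_v$ of mean $1$. Its \emph{priority} at a point $x\in\mathbb{Z}^d$ is
\[
f_x(v)=\frac{\ip{x}{a_v}}{d}-64\ln E_v .
\]
\item There is one round for each pair $(x,\tau)$, where $x\in\{0,1,\dots,d+1\}^d$ and $\tau$ is a multiple of $1/2$ in $[-K,K]$.
\item In round $(x,\tau)$, sender $v$ is \emph{scheduled} if $f_x(v)\ge\tau$ and $x-a_v\in[d]^d$. It then transmits the message in slot $x-a_v$, provided that it holds this message. Otherwise it is silent.
\end{enumerate}
\end{mdframed}
\medskip

The senders need neither shared randomness nor any knowledge of the network other than $\eta$. Since $(d+2)^d\le e^2d^d$, the pass has $O(b(d+\log\eta))$ rounds. This is the reason for taking a grid of side $d$: adding a margin for the translations then increases its size by only a constant factor.

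\begin{lemma}\label{lem:pass}
Fix a slot $m$ and a set $N$ of senders with $1\le|N|\le\eta$. With probability at least $1-e^{-d/16}$, there is a round in which exactly one member of $N$ is scheduled, and this member is scheduled for slot $m$.
\end{lemma}

\begin{proof}
Let $v^*$ be the member of $N$ with the highest priority at $m$, which is unique almost surely, and let $F=f_m(v^*)$. Call $u\in N\setminus\{v^*\}$ a \emph{rival} if
\[
f_m(u)>F-\tfrac12\qquad\text{and}\qquad \ip{a_u}{a_{v^*}}>\tfrac d2 .
\]
Suppose that there is no rival and that $-K\le F\le K-1$. Let $x=m+a_{v^*}$, and let $\tau$ be the multiple of $1/2$ in $(F+\frac12,F+1]$. Then $(x,\tau)$ is a round of the pass. For every sender $u$,
\[
f_x(u)=f_m(u)+\frac{\ip{a_u}{a_{v^*}}}{d}.
\]
In particular $f_x(v^*)=F+1\ge\tau$, so $v^*$ is scheduled for slot $m$. Any other $u\in N$ satisfies $f_m(u)\le F$ and $\ip{a_u}{a_{v^*}}\le d$. As $u$ is not a rival, $f_x(u)\le F+\frac12<\tau$. So this round has the required property.

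It remains to bound the probability that the two assumptions fail. Condition on all the vectors $a_w$. The variables $Y_w=\exp(-f_m(w)/64)$, for $w\in N$, are then independent and exponential, with rates
\[
\lambda_w=\exp\Big(\frac{\ip{m}{a_w}}{64d}\Big)\in\big[e^{-d/64},\,e^{d/64}\big].
\]
The smallest of them is $Y_{v^*}=e^{-F/64}$, and it is exponential with rate $\Lambda=\sum_{w\in N}\lambda_w$.

We first consider rivals. Let $\kappa=e^{1/128}-1<1/100$. For distinct $u,v\in N$, the event that $v^*=v$ and $f_m(u)>F-\frac12$ is the event that $Y_v$ is smallest and $Y_u<(1+\kappa)Y_v$. Its conditional probability is
\[
\int_0^\infty\lambda_v e^{-\Lambda y}\big(1-e^{-\kappa\lambda_u y}\big)\,dy
\ \le\ \frac{\kappa\lambda_u\lambda_v}{\Lambda^2}\ \le\ \frac{\kappa\, e^{d/16}}{|N|^2}.
\]
This bound holds for every choice of the vectors. By Hoeffding's inequality, $\ip{a_u}{a_v}>d/2$ has probability at most $e^{-d/8}$. Summing over the ordered pairs $(u,v)$, a rival exists with probability at most $\kappa e^{-d/16}$.

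Next we consider the range of $F$. We have $e^{-d/64}\le\Lambda\le\eta e^{d/64}$ and $e^{(K-1)/64}\ge\eta e^{d/8}$. Therefore
\[
\Pr[F>K-1]\le\Lambda e^{-(K-1)/64}\le e^{-7d/64},
\qquad
\Pr[F<-K]\le\frac{e^{-K/64}}{\Lambda}\le e^{-7d/64},
\]
where the second bound is Markov's inequality for $Y_{v^*}$. The total failure probability is at most $e^{-d/16}(\kappa+2e^{-3d/64})$, which is at most $e^{-d/16}$ for $d\ge32$.
\end{proof}

The event in \Cref{lem:pass} depends only on the random choices, and not on which senders hold which messages. When it occurs, a listening receiver with neighborhood $N$ gets the message in slot $m$ as long as the one scheduled sender holds it.

\subsection{Pipelining}\label{subsec:pipeline}

A \emph{layering} of depth $D^*$ assigns to each node $v$ a layer $\ell(v)\in\{0,\dots,D^*\}$, with the source $s$ alone in layer $0$. Following~\cite{GH}, we call a coloring of the nodes \emph{collision-free} if any two nodes that are in different layers and at distance at most two have different colors.

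We cannot afford to wait at every layer until a batch has arrived with high probability. Instead, we let each layer start shortly after the previous one, and show that delayed messages catch up. The unit of the pipeline is the following.

\medskip
\begin{mdframed}[hidealllines=true,backgroundcolor=gray!20]
\begin{definition}\label{def:phase}
Fix a layering, and a layer $\sigma(v)<\ell(v)$ for each node $v\ne s$. A \textbf{$(b,\delta)$-phase} is a randomized routing procedure, run when each layer has been assigned at most one batch with $b$ slots, that has the following properties for every $v\ne s$ and every slot $m$.
\begin{itemize}
\item The random choices of the phase alone determine either one node of layer $\sigma(v)$, called the \emph{supplier} of $(v,m)$, or that there is no supplier. The latter has probability at most $\delta$.
\item If the supplier starts the phase holding the message in slot $m$ of its layer's batch, then $v$ ends the phase holding that message.
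\end{itemize}
\end{definition}
\end{mdframed}
\medskip

Lattice passes provide suppliers as follows. Given a collision-free coloring, a \emph{sweep} consists of one lattice pass with $\eta=n$ for each color. The nodes of that color are the senders, each using the batch of its own layer, and all other nodes listen. Suppose that $v$ has a neighbor $p$ in layer $\sigma(v)$. Then $v$ and $p$ have different colors, and all neighbors of $v$ with the color of $p$ lie in layer $\sigma(v)$. Applying \Cref{lem:pass} to this set of neighbors shows that a sweep satisfies \Cref{def:phase} for $v$, with $b=d^d$ and $\delta=e^{-d/16}$. Since $d\ge32$, we have $\delta\le1/4$ and $2\delta\le e^{-d/32}$.

\begin{lemma}\label{lem:pipeline}
Let $0<\delta\le1/4$, and let $Q$ be a positive integer. Using $\ceil{k/b}Q+2D^*$ independent $(b,\delta)$-phases, the source can broadcast $k$ messages so that any given node misses any given message with probability at most $(2D^*+Q+1)(2\delta)^Q$.
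\end{lemma}

\begin{proof}
Split the messages into batches $0,1,\dots,\ceil{k/b}-1$. Layer $i$ is assigned batch $j$ during the $Q$ consecutive phases that end with phase $(j+1)Q+2i$.

Fix a node $v\ne s$ and the message $\mu$ in slot $m$ of batch $j$, and write $e_i=(j+1)Q+2i$. We trace $\mu$ backwards in time. We maintain a node $u\ne s$ and a phase $t\le e_{\sigma(u)}$ such that, if $u$ holds $\mu$ at the end of phase $t$, then $v$ eventually holds $\mu$. The \emph{lag} is $x=e_{\sigma(u)}-t$. We start with $u=v$ and $x=0$, and we stop with failure if $x$ reaches $Q$. While $x<Q$, layer $\sigma(u)$ is assigned batch $j$ in phase $t$, and we take one of the following steps.
\begin{itemize}
\item If $(u,m)$ has no supplier in phase $t$, we replace $t$ by $t-1$. The lag becomes $x+1$.
\item If the supplier is $s$, we stop with success, since $v$ then gets $\mu$.
\item If the supplier is $w\ne s$, we replace $(u,t)$ by $(w,\min\{t-1,e_{\sigma(w)}\})$. As $\sigma(w)<\ell(w)=\sigma(u)$, we have $e_{\sigma(w)}\le e_{\sigma(u)}-2$. So the new lag is at most $\max\{0,x-1\}$.
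\end{itemize}
Each step examines an earlier phase than all previous steps. Hence, conditioned on the steps so far, the first case has probability at most $\delta$. All examined phases lie in $(jQ,e_{D^*}]$, so there are at most $2D^*+Q$ steps.

Let $y=1/(2\delta)\ge2$, and consider the potential $y^x$, which we set to $0$ upon success. If $x\ge1$, a step multiplies it in expectation by at most $\delta y+1/y\le1$. If $x=0$, a step increases it in expectation by at most $\delta y<1$. Its expected final value is therefore at most $2D^*+Q+1$. Upon failure it equals $y^Q$, and Markov's inequality completes the proof.
\end{proof}

\subsection{Broadcasting $k$ Messages}\label{subsec:broadcast}

Applying \Cref{lem:pipeline} to the BFS layering would cost an entire pass for each of the $D$ layers. To make the dependence on $D$ additive, we add shortcuts along which a batch can travel without collisions.

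The \emph{level} of a node is its distance from $s$. In a BFS tree rooted at $s$, \emph{ranks} are defined from the bottom up. A leaf has rank $1$. If the largest rank among the children of a node is $\rho$, then the node has rank $\rho$ when exactly one child attains it, and rank $\rho+1$ otherwise. All ranks are at most $\rho^*=\floor{\log n}+1$. We use the following result on gathering spanning trees; see also~\cite[Section~2.1]{GHK}.

\begin{lemma}[G\k{a}sieniec, Peleg and Xin~\cite{GPX}]\label{lem:gst}
Every connected graph $G$ with source $s$ has a BFS tree with the following property. Let $y\ne y'$ be nodes of the same level and the same rank $\rho$, with children $z$ and $z'$ of rank $\rho$, respectively. Then $y'$ is not adjacent to $z$ in $G$.
\end{lemma}

\begin{theoremR}{thm:upper}
For every $n$-node network of diameter $D$, every source and every $k\ge4$, there is a routing schedule for $k$-message broadcast with $O(D+k\log n+k\log^2 n\log\log k/\log k)$ rounds.
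\end{theoremR}

\begin{proof}
Let $d$ be the largest integer with $d\le\log n$ and $d^d\le\sqrt k$, or let $d=32$ if that integer is smaller than $32$. Put $b=d^d$. Then
\begin{equation}\label{eq:d}
d=O(\log n),\qquad bd=O(k),\qquad d=\Omega\Big(\min\Big\{\log n,\ \frac{\log k}{\log\log k}\Big\}\Big).
\end{equation}

\paragraph{The Layering:} Take the tree of \Cref{lem:gst}, and let $S=3b\rho^*$. Delete every tree edge whose endpoints have different ranks, and every tree edge whose child endpoint has level divisible by $S$. A node has at most one child of its own rank, so the remaining components are paths leading away from the root. We call them \emph{segments}, and call the first node of a segment its \emph{head}.

Form a directed graph from $G$ by taking both orientations of each edge, and adding an arc from each head to every other node of its segment. Let $\ell(v)$ be the distance from $s$ to $v$ in this graph, and put $\sigma(v)=\ell(v)-1$. Ranks do not increase along a tree path from $s$, so such a path meets at most $\rho^*+D/S$ segments. Each of them is entered at its head and can be crossed with one arc. Hence the depth satisfies
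\[
D^*\le2\rho^*+2D/S .
\]
Neighbors in $G$ have layers that differ by at most one, so the coloring $\ell(v)\bmod 3$ is collision-free. For each $v\ne s$, layer $\sigma(v)$ contains a neighbor of $v$ or the head of its segment.

\paragraph{The Phase:} A phase consists of a sweep followed by a \emph{relay}. The sweep takes $O(b\log n)$ rounds and serves every $v$ that has a neighbor in layer $\sigma(v)$.

In the relay, each segment forwards the batch assigned to the layer of its head. Number the slots $0,\dots,b-1$. A node of level $h$ and rank $\rho$ that has a child in its segment transmits the message in slot $m$, if it holds it, in round
\[
3(m\rho^*+\rho)+(h\bmod S).
\]
We check that this child $z$ receives it. Since $3$ divides $S$, a node of level $h'$ transmits only in rounds congruent to $h'$ modulo $3$. Thus $z$ is listening, and any transmitting neighbor $y'$ of $z$ has level $h$. The round number then determines the rank of $y'$, which must be $\rho$. As $y'$ has a child of rank $\rho$, \Cref{lem:gst} shows that $y'$ is the parent of $z$. So $z$ receives the message, one round before its own turn to forward it.

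Hence every message of the batch that the head holds reaches the whole segment. The head therefore always serves as a supplier for those $v$ that have no neighbor in layer $\sigma(v)$. The relay takes at most $2S$ rounds. Altogether we have a $(b,e^{-d/16})$-phase with $O(b\log n)$ rounds.

\paragraph{The Schedule:} Apply \Cref{lem:pipeline} with $Q=\ceil{\gamma\log n/d}$. As $D^*\le n$, a large enough constant $\gamma$ makes the failure probability $(2D^*+Q+1)e^{-dQ/32}$ at most $n^{-3}$. By~\eqref{eq:d}, the number of rounds is
\[
\big(\ceil{k/b}Q+2D^*\big)\cdot O(b\log n)
=O\Big(\frac{k\log^2 n}{d}+b\log^2 n+D\Big)
=O\Big(D+\frac{k\log^2 n}{d}\Big),
\]
which is within the claimed bound. The expected number of messages that some node misses is at most $k/n^2$. Fix the random choices so that at most this many are missed. Broadcast each of these messages separately, by letting the nodes transmit it one at a time in BFS order. This adds at most $k/n$ rounds.
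\end{proof}

\subsection{Gossiping}\label{subsec:gossip}

With unknown topology we do not have the tree of \Cref{lem:gst}. We use a different idea: a layer with few nodes needs only small batches, so the total delay over all layers is proportional to the number of nodes. We start from the following result.

\begin{lemma}[Ghaffari and Haeupler~{\cite[Theorems~3.5 and~4.1]{GH}}]\label{lem:gh}
With unknown topology, a randomized routing algorithm achieves the following with high probability in $O(D\log(n/D)+\log^3 n+k)$ rounds. It computes a layering of depth $O(D+\log n)$ in which every node other than $s$ has a neighbor in a lower layer, together with a collision-free coloring with $O(1)$ colors. Each node learns its own layer and color. It also gathers $k$ arbitrarily placed messages at $s$.
\end{lemma}

The failure probability in this lemma can be made smaller than any fixed power of $1/n$, and the same is true in the steps below.

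\begin{theoremR}{thm:gossip}
Gossiping can be done by routing in $O(n\log n\log\log n)$ rounds in every $n$-node network: deterministically with known topology, and with high probability with unknown topology.
\end{theoremR}

\begin{proof}
Suppose first that the topology is known. We gather the messages at a node $s$ along a BFS tree. Number them $1,\dots,n$, and let the node of level $h\ge1$ on the path of message $j$ transmit it in round $D+3j-h$. The transmitters in any one round have distinct levels that are congruent modulo $3$, so each is heard by its parent. After $D+3n$ rounds, $s$ holds all messages, and we apply \Cref{thm:upper} with $k=n$.

Now suppose that the topology is unknown. The algorithm has three steps.

\paragraph{Step 1, Gathering:} Use \Cref{lem:gh} to compute a layering and a coloring. Then use it to gather all messages at $s$, each with the layer of its origin in its header. This takes $O(n)$ rounds, and the depth is $O(n)$. Now $s$ knows the number $W_i$ of nodes in each layer $i$. It numbers the messages $0,\dots,n-1$, and from now on each message carries its number in its header. For each $v\ne s$, fix a neighbor $p(v)$ in a lower layer, and let $\sigma(v)=\ell(p(v))$.

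\paragraph{Step 2, Announcing the Layer Sizes:} Written in unary, the sequence $W_0,W_1,\dots$ has $O(n)$ bits. It therefore fits in the headers of $O(n/\log n)$ numbered control packets. Broadcast these by \Cref{lem:pipeline}, with $Q=\Theta(\log n)$ and with sweeps of dimension $d=32$ as the phases. There are $O(n)$ phases of $O(\log n)$ rounds each. With high probability, every node learns all the $W_i$.

\paragraph{Step 3, Broadcasting:} For each nonempty layer $i$, let $d_i$ be the largest integer with $d_i^{d_i}\le W_i$, or $32$ if that integer is smaller. Put $b_i=d_i^{d_i}$, and put $b_i=0$ for empty layers. Then
\[
\sum_i b_i=O(n),\qquad d_i=O(\log n),\qquad d_i+\log W_i=O(d_i\log\log n).
\]
Group the rounds into \emph{ticks}, each with one round per color. A node transmits only in the rounds of its own color. In the rounds of the color of $p(v)$, node $v$ listens, and all its transmitting neighbors lie in layer $\sigma(v)$.

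Layer $i$ sends a batch of $b_i$ messages by running $\ceil{\gamma\log n/d_i}$ independent lattice passes with dimension $d_i$ and $\eta=W_i$, one round of a pass per tick. Here $\gamma$ is a large constant. This takes at most $b_iP$ ticks for some $P=O(\log n\log\log n)$ that does not depend on $i$, and we pad it to exactly $b_iP$ ticks. Suppose that all nodes of layer $i$ hold the batch when they begin to send it. By \Cref{lem:pass}, a node $v$ with $\sigma(v)=i$ then misses a given message of the batch with probability at most $e^{-\gamma\log n/16}$. For large $\gamma$, this allows a union bound over all nodes and messages.

Layer $i$ divides the messages, in order, into batches of size $b_i$. It sends these batches back to back, beginning at tick
\[
t_i=P\Big(b_i+2\sum_{h<i}b_h\Big),
\]
which its nodes can compute after Step 2. The batch containing message $j$ thus begins no earlier than $t_i+(j-b_i)P$, and ends no later than $t_i+(j+b_i)P$. For $i'<i$ we have $t_i-t_{i'}\ge(b_i+b_{i'})P$. So layer $i'$ finishes sending message $j$ before layer $i$ begins the batch containing it. By induction on the layers, with high probability every node receives every message, and does so before it has to send it. The step ends after $O(P(n+\sum_ib_i))=O(n\log n\log\log n)$ ticks.
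\end{proof}

\section{Open Questions}

The main remaining question is the factor of $\log\log k$ between \Cref{thm:lower,thm:upper}. It arises in a single place: a lattice pass uses $b=d^d$ messages to reach failure probability $e^{-\Omega(d)}$. The same loss appears in the construction of Fischer et al.~\cite{FLN}. A pass with $O(b\log n)$ rounds and failure probability $b^{-\Omega(1)}$ would make \Cref{thm:lower} tight for $k\le n$, and would give a routing schedule for gossiping with $O(n\log n)$ rounds. We do not know whether such a pass exists, or whether gossiping is inherently slower without coding. It would also be interesting to match \Cref{thm:upper} with unknown topology for all $k$, with the additive term $D$ replaced by $D\log(n/D)$.

\end{document}
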